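# PAINLEVÉ CLASSIFICATION OF NON-AUTONOMOUS MULTICOMPONENT KdV SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The perturbative Painlevé test is carried out for $N$-component Korteweg–de Vries (KdV) systems whose nonlinearity is an arbitrary time-dependent commutative multiplication. Necessary and sufficient conditions are obtained for every $N$, with no bound on the resonances or on the order of perturbation. For algebras with a unit, the multiplication must be a Jordan product times $[1-2(t-t_0)\Gamma]^{-1/2}$, with $\Gamma$ in the centroid. In every case that passes the test, the Laurent expansions converge.

*Keywords:* non-autonomous KdV systems; Painlevé analysis; Jordan algebras

## 1. Introduction

Models of interacting nonlinear waves often have many components and coefficients that vary in time. Few such models can be solved exactly, and it is useful to recognize those few from their coefficients. The Painlevé test$^{1-3}$ does this by asking whether the expansions of solutions near a movable singularity are free of branching. It is usually applied with a fixed number of components and a finite range of resonances, so the lists it produces may be incomplete.

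Karasu and Kılıç$^4$ applied the test to

$$u_t=u_{xxx}+a(t)uu_x,\qquad v_t=v_{xxx}+b(t)(uv)_x. \tag{1}$$

They found that $b=m(m+1)a/12$ for an integer $m\ge0$, and that $a\ddot a=3\dot a^2$. Among the values $m\le15$, only $m=0,2,3$ passed. Autonomous two-component systems were tested in Refs. 5 and 6, again for a finite range of resonances.

In this work we consider, for any $N$, the systems

$$u_t=u_{xxx}-6\,S_t(u,u)_x,\qquad u\in A=\mathbb C^N, \tag{2}$$

where $S_t$ is any commutative multiplication on $A$ that is holomorphic in $t$. System (1) is a special case.

Svinolupov$^{7,8}$ showed that an autonomous system (2) has higher symmetries exactly when $S$ is a Jordan product. Gürses, Karasu and Turhan$^9$ gave a recursion operator for $S_t=t^{-1/2}S$ with $S$ Jordan. The Painlevé test for matrix equations was studied in Ref. 10. Meromorphic continuation in $x$ is known for the scalar$^{11}$ and matrix$^{12}$ KdV equations.

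We determine all systems (2) that pass the test. The Jordan identity and the time dependence are both derived from the absence of logarithms. The converse is proved for all algebras, including exceptional and non-semisimple ones. For unital or simple algebras this gives a Painlevé counterpart of Svinolupov's theorem, and for simple algebras it shows that the family of Ref. 9 is the only non-autonomous one. The bound $m\le15$ of Ref. 4 is removed as a special case.

## 2. The Non-autonomous $N$-component KdV type Systems

We write $yz=S_t(y,z)$ and $L_yz=yz$, and a dot denotes $d/dt$. Let $\phi=x+\psi(t)$ with $\psi$ arbitrary, and put $\ell=\log\phi$. We consider formal solutions

$$u=\sum_\alpha\varepsilon^\alpha u^{(\alpha)},\qquad u^{(\alpha)}=\sum_{j\ge j_\alpha}u^{(\alpha)}_j(t,\ell)\,\phi^j,\qquad u^{(0)}=e(t)\phi^{-2}+\sum_{j\ge-1}u^{(0)}_j\phi^j. \tag{3}$$

Here $\varepsilon$ is any finite set of parameters. The coefficients are polynomial in $\ell$ and holomorphic near a point $t_0$.

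The leading order gives $e^2=e$. A nonzero holomorphic germ $e(t)$ of idempotents is called a *branch*. The coefficient of $\phi^j$ enters the recursion relations through $P(j+\partial_\ell)$, where

$$P(j)=(j-2)\,[\,j(j-1)-12L_e\,]. \tag{4}$$

A root $j$ of $\det P$ is a resonance at position $r=j+2$. We say that (2) *passes the test* if every branch, at every $t_0$, has the following properties.

* **(P1)** The roots of $\det P(j)$ are integers for $t$ near $t_0$.
* **(P2)** No solution (3) contains $\ell$.

This is the perturbative test of Conte, Fordy and Pickering$^3$ on the double-pole balances. The expansions with $v\sim\phi^{-m}$ in Ref. 4 are first-order perturbations, because the second equation of (1) is linear in $v$. We make no claim about other kinds of balance or about global continuation. If there is no branch, the test is vacuous.

Three remarks will be used repeatedly.

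**(R1) Extension.** Under (P1) the eigenvalues of $L_e$ are constant. On each generalized eigenspace, $P(j+\partial_\ell)$ is a nonzero scalar operator with constant coefficients plus a commuting nilpotent operator. It is therefore surjective on polynomials in $\ell$. So every partial solution of the recursion relations extends to a solution (3), and (P2) requires every compatibility condition to hold.

**(R2) Dual numbers.** If (2) passes, so does the system over $A[\delta]=A\otimes\mathbb C[\delta]/(\delta^2)$. Its branches are $e+\delta\xi$ with $e\xi=\xi/2$, and the eigenvalues of $L_e$ are unchanged. By (R1), each of its solutions extends to a solution (3) of the original system with $\delta$ as one more parameter. Consequently, an identity proved for all passing systems may be differentiated with respect to $e$ in the direction $\xi$. Desmet$^{13}$ uses dual numbers in a similar way for axial algebras.

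**(R3) Regular solutions.** If $e=0$ in (3), then every $u^{(\alpha)}$ is a convergent power series in $\phi$.

To prove this, use induction on $|\alpha|$. Let $p(\ell)\phi^j$ be the lowest term of $u^{(\alpha)}$ that has $j<0$ or contains $\ell$. Since $j\ge-1$ when $\alpha=0$, this term contributes at order $\phi^{j-3}$ only through $u_{xxx}$. Hence $(j+\partial_\ell)(j-1+\partial_\ell)(j-2+\partial_\ell)p$ is zero if $j<3$ and is free of $\ell$ otherwise. This forces $p=0$ for $j<0$ and $p$ constant for $j\ge0$, a contradiction. Convergence follows from the Cauchy–Kovalevskaya theorem in $\phi$. The proof is unchanged if linear terms of order at most one with holomorphic coefficients are added to (2).

We now find the resonances of a system that passes the test. By (P1), each eigenvalue of $L_e$ is $\lambda=m(m+1)/12$ with $m\ge0$ an integer, and the corresponding roots are $j=2,-m,m+1$.

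Suppose that $M=L_e-\lambda$ satisfies $My\ne0=M^2y$. Then a perturbation can begin with $\phi^{m+1}\big(y+12\ell My/(2m+1)\big)$. If $m=1$, a perturbation can begin with $\ell\phi^2y$, where $y$ is an eigenvector. Both are excluded by (P2), so $L_e$ is diagonalizable and $m\ne1$.

Suppose next that $m\ge4$, so that $\lambda>1$. Take $\psi=ct$ and a first-order perturbation $\exp(\mu t)\,y(t)\phi^2+\cdots$ with $ey=\lambda y$. Set all other free data to zero. Apart from the exponential factor, all coefficients are polynomials in $c$ and $\mu$, to which we give weights $2$ and $3$.

The coefficient $u_j^{(0)}$ has weight at most $j+2$. By induction on $j$, the terms of exactly this weight add up to $e(\phi^{-2}-c/12)$. The coefficient of $\phi^j$ in the perturbation has weight at most $j-2$. Its part of that weight is $V_jy$, where $V_j=0$ for $j<2$, $V_2=1$, and

$$(j-2)(j+m)(j-m-1)\,V_j=\mu V_{j-3}+(1-\lambda)\,c\,(j-2)V_{j-2}. \tag{5}$$

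For $c>0>\mu$, this gives $V_3=0$ and $V_j>0$ for $4\le j\le m$. At $j=m+1$ the right side is then strictly negative. The compatibility condition at $j=m+1$ is therefore a nonzero polynomial in $c$ and $\mu$, and the test fails.

Only $m=0,2,3$ remain. Thus $A=A_0\oplus A_{1/2}\oplus A_1$, where $A_\lambda$ is the $\lambda$-eigenspace of $L_e$, and the roots on these spaces are

$$\Sigma_0=\{0,1,2\},\qquad \Sigma_{1/2}=\{-2,2,3\},\qquad \Sigma_1=\{-3,2,4\}. \tag{6}$$

We put $V=A_1\oplus A_{1/2}$ and write $[y]_\lambda$, $[y]_V$ for components. The letters $\xi,\eta,\zeta$ denote elements of $A_{1/2}$, and $n,n'$ denote elements of $A_0$.

An algebra is Jordan exactly when the expression

$$J(y,z,w;v)=\big([L_y,L_{zw}]+[L_z,L_{wy}]+[L_w,L_{yz}]\big)v \tag{7}$$

vanishes identically. It is symmetric in its first three arguments.

The usual Peirce calculus needs only that $J$ vanish whenever one argument is $e$. Indeed, $J(e,e,y;e)=0$ reads $L_e(2L_e-1)(L_e-1)=0$. We also have

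$$J(e,e,y;\cdot)=(2\lambda-1)[L_e,L_y]\quad(y\in A_\lambda),\qquad J(e,\xi,\eta;e)=(L_e^2-L_e)(\xi\eta). \tag{8}$$

The vanishing of (8) is equivalent to the fusion rules

$$A_1A_1\subset A_1,\quad A_0A_0\subset A_0,\quad A_1A_0=0,\quad (A_1+A_0)A_{1/2}\subset A_{1/2},\quad A_{1/2}A_{1/2}\subset A_1+A_0. \tag{9}$$

For $y,z\in A_1$, expanding the remaining instances gives

$$(nn')\xi=n(n'\xi)+n'(n\xi),\qquad (yz)\xi=y(z\xi)+z(y\xi),\qquad n(y\xi)=y(n\xi), \tag{10}$$

$$n[\xi\eta]_0=[(n\xi)\eta+\xi(n\eta)]_0,\qquad y[\xi\eta]_1=[(y\xi)\eta+\xi(y\eta)]_1, \tag{11}$$

$$\sum_{\rm cyc}[\xi\eta]_0\,\zeta=\sum_{\rm cyc}[\xi\eta]_1\,\zeta. \tag{12}$$

In order, these come from $J(n,n',\xi;e)$, $J(y,z,\xi;e)$, $J(e,\xi,y;n)$, $J(e,n,\xi;\eta)$, $J(e,y,\xi;\eta)$ and $J(\xi,\eta,\zeta;e)$. By (9) and (11), the ideal generated by $e$ is $V\oplus[A_{1/2}A_{1/2}]_0$.

We can now state the classification.

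**Theorem.** *System (2) passes the test if and only if the following conditions hold for every branch $e$, at every point $t_0$. Here $I$ is the ideal of $(A,S_{t_0})$ generated by $e_0=e(t_0)$, and $V=S_{t_0}(e_0,A)$.*

*(i) For $t$ near $t_0$, the expression $J$ formed with $S_t$ vanishes whenever one of its four arguments lies in $I$.*

*(ii) There is a linear map $\Gamma:V\to V$, commuting with all the maps $y\mapsto[S_{t_0}(z,y)]_V$, $z\in A$, such that*

$$S_t(y,z)=S_{t_0}(\gamma(t)y,z)\quad(y\in V,\ z\in A),\qquad \gamma(t)=[1-2(t-t_0)\Gamma]^{-1/2}. \tag{13}$$

*In that case every $u^{(\alpha)}$ in (3) is a convergent Laurent series.*

Necessity is proved in Secs. 2.1 and 2.2, and sufficiency in Secs. 2.3 and 2.4. Explicit subclasses are given in Sec. 2.5.

### 2.1. Jordan KdV Systems

We assume that (2) passes the test and derive the Jordan identity. Take $\psi=0$. With the free data set to zero,

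$$u^{(0)}=e\phi^{-2}+u_1\phi+u_4\phi^4+\cdots,\qquad 12L_eu_1=\dot e,\qquad P(4)u_4=\dot u_1+12u_1^2. \tag{14}$$

Let $v=y\phi^s+\cdots$ and $v'=z\phi^{s'}+\cdots$ be first-order perturbations, with $y\in A_\lambda$, $s\in\Sigma_\lambda$, $z\in A_{\lambda'}$ and $s'\in\Sigma_{\lambda'}$. The mixed second-order term $w$ starts at $j=s+s'+2$ and obeys

$$P(j)w_j=\dot w_{j-3}+12(j-2)\big[u_1w_{j-3}+u_4w_{j-6}+\cdots+(vv')_{j-2}\big]. \tag{15}$$

The series $v$ and $v'$ obey (15) without its last term. Whenever $j\in\Sigma_\nu$, the right side must have no $A_\nu$ component.

The first of the relations (15) is $P(j)w_j=12(j-2)yz$. It shows that $[yz]_\nu=0$ in each of the following cases.

| $(\lambda,\lambda')$ | $\nu=1$ | $\nu=\frac12$ | $\nu=0$ |
|---|---|---|---|
| $(1,1)$ | | $(-3,4)$ | $(-3,2)$ |
| $(0,0)$ | $(1,1)$ | $(0,1)$ | |
| $(1,0)$ | $(2,0)$ | | $(-3,1)$ |
| $(1,\frac12)$ | $(-3,-2)$ | | $(-3,2)$ |
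| $(0,\frac12)$ | $(0,2)$ | | $(0,-2)$ |
| $(\frac12,\frac12)$ | | $(-2,-2)$ | |

Each entry is the pair $(s,s')$ that is used.

To complete (9), we must show that $yn\in A_{1/2}$ vanishes for $y\in A_1$. Take $v=f(t)y\phi^{-3}+v_0+\cdots$ with $f$ an arbitrary scalar function, and $v'=n\phi+\cdots$. The term of $v_0$ containing $\dot f$ is $\dot fy/24$, and $w_0=-2f\,yn$. At $j=3$, the coefficient of $\dot f$ on the right of (15) is $-2yn+\frac12yn$. Hence $yn=0$, and (9) holds.

By (8), $J(e,e,y;v)=0$ for all $y,v$. Differentiating by (R2) gives $J(e,\xi,y;v)=0$, and this includes the last identity in (10).

For $y\in A_\lambda$ and $z\in A_{\lambda'}$ with $\lambda,\lambda'\in\{0,1\}$, the rules (9) give $J(e,y,z;\cdot)=(\lambda'-\lambda)[L_y,L_z]$. When $\lambda\ne\lambda'$, the commutator vanishes on $A_1+A_0$ by (9), and on $A_{1/2}$ by the identity just obtained. Thus $J(e,y,z;v)=0$ for all $y,z,v$.

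Differentiating $J(e,y,z;e)=0$ now gives $J(\xi,y,z;e)=0$. For $y,z,w\in A_1+A_0$, the equality $J(y,z,w;e)=0$ follows directly from (9). So $J$ vanishes whenever an argument is $e$. One more use of (R2) shows that it vanishes whenever an argument lies in $A_{1/2}$.

Next let $y,z\in A_1$, and perturb by $\varepsilon_1y\phi^{-3}+\varepsilon_2z\phi^2$. The coefficient of $\varepsilon_1^i\varepsilon_2^k$ starts with $W_{ik}\phi^j$, where $j=-2-i+4k$. Time derivatives do not enter at this order. For the indices needed below,

$$(j+3)(j-4)W_{ik}=6\sum W_{i'k'}W_{i-i',\,k-k'},$$

where the sum is over splittings of $(i,k)$ into two nonzero pairs. From $W_{10}=y$ and $W_{01}=z$ we obtain

$$W_{20}=\tfrac34y^2,\qquad W_{11}=-yz,\qquad W_{02}=\tfrac13z^2,$$

$$W_{21}=y(yz)-\tfrac34y^2z,\qquad W_{12}=\tfrac12yz^2-\tfrac32z(yz).$$

The pair $(i,k)=(2,2)$ is resonant. Its compatibility condition is

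$$0=2yW_{12}+2zW_{21}+2W_{20}W_{02}+W_{11}^2=J(z,z,y;y)-\tfrac32J(y,y,z;z). \tag{16}$$

The second equality uses $J(y,y,z;z)=2y(z(yz))+z(y^2z)-2(yz)^2-y^2z^2$.

Interchanging $y$ and $z$ in (16) shows that $J(y,y,z;z)=0$. Linearizing this identity in $z$, and also its special case $J(y,y,y;y)=0$, we get

$$J(y,y,z;y)+J(y,y,y;z)=0,\qquad 3J(y,y,z;y)+J(y,y,y;z)=0.$$

Hence $J(y,y,y;z)=0$, and $A_1$ is a Jordan algebra. Since $A_1A_0=0$, it follows that $J$ vanishes whenever an argument lies in $V$.

Finally, $\eta+2\delta([\xi\eta]_0-[\xi\eta]_1)$ is a $\frac12$-eigenvector of $e+\delta\xi$. By (R2), $J$ also vanishes when an argument is $[\xi\eta]_0$. Thus, at each $t$, it vanishes whenever an argument lies in the ideal generated by $e(t)$.

### 2.2. Non-autonomous Jordan KdV Systems

We now find the dependence on time. Put $T=\partial_tS_t$ and $h=T(e,e)$. Differentiating $e^2=e$ gives

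$$\dot e=2e\dot e+h. \tag{17}$$

Hence $[h]_{1/2}=0$ and $[h]_0=[\dot e]_0$. The latter is zero by (14), so $h\in A_1$.

We first show that the branch through $(t_0,e_0)$ can be replaced by one with $\dot e=-h$. For $K=[L_y,L_z]$ one has

$$J(y,v,w;z)-J(z,v,w;y)=K(vw)-(Kv)w-v(Kw).$$

So $K_\xi=[L_\xi,L_e]$ is a derivation, and $K_\xi e=\xi/4$. The points $(t,\exp(K_\xi)e(t))$ with small $\xi\in A_{1/2}$ therefore form a manifold of dimension $1+\dim A_{1/2}$. Each of its points lies on a branch.

By counting dimensions, the tangent vectors $(1,\dot e)$ of this manifold are exactly the solutions of (17). The vector $\dot e=-h$ is such a solution. The integral curve of this vector field through $(t_0,e_0)$ is the required branch.

On this branch $u_1=-h/12$, and (15) becomes

$$P(j)w_j=\dot w_{j-3}-(j-2)h\,w_{j-3}+12(j-2)\big[u_4w_{j-6}+\cdots+(vv')_{j-2}\big]. \tag{18}$$

We claim that the spaces $A_\lambda$ are constant. For $v=y(t)\phi^s+\cdots$ with $y\in A_\lambda$, we have $P(s+3)v_{s+3}=\dot y-(s+1)hy$, and $hy\in A_\lambda$. The four choices $(\lambda,s)=(1,-3),(\frac12,-2),(0,0),(0,1)$ show that $V$ and $A_0$ are constant.

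Now take $v=fy\phi^{-3}+\cdots$ with $y\in A_1$. Then

$$v_0=\tfrac1{24}\dot fy+f\big(\tfrac1{24}[\dot y]_1+\tfrac1{12}hy+\tfrac1{12}[\dot y]_{1/2}\big).$$

The coefficient of $\dot f$ in the condition at $j=3$ is $\frac18[\dot y]_{1/2}$. Similarly, for $v=f\xi\phi^{-2}+\cdots$ we have

$$v_1=\tfrac16\dot f\xi+f\big(\tfrac16[\dot\xi]_{1/2}+\tfrac16h\xi+\tfrac1{12}[\dot\xi]_1\big),$$

and the coefficient of $\dot f$ in the condition at $j=4$ is $\frac14[\dot\xi]_1$. Both coefficients must vanish, which proves the claim.

Since $A_1$ is constant, (14) gives $\dot h=h^2$, and we take $u_4=0$. Differentiating $ey=\lambda y$ for constant $y\in A_\lambda$ gives $T(e,y)=T(e,e)\,y$. This identity holds at every point of every branch, so (R2) applies to it. We obtain, for all $y\in A$,

$$T(e,y)=hy,\qquad T(\xi,y)=2(h\xi)y. \tag{19}$$

For constant $y,z\in A_1$ and constant $\xi$, we have the following first-order perturbations:

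$$X(f,y)=fy\,\phi^{-3}+\tfrac1{24}(\dot fy+2f\,hy)+\cdots,\qquad X'(z)=z\phi^2-\tfrac18hz\,\phi^5+\cdots,$$

$$X''(f,\xi)=f\xi\,\phi^{-2}+v_1\phi+\tfrac1{12}(\dot v_1-2hv_1)\phi^4+\cdots,\qquad v_1=\tfrac16(\dot f\xi+f\,h\xi).$$

We insert three pairs of them into (18).

*The pair $X(1,y)$, $X'(z)$.* Here $w_1=-yz$, and the condition at $j=4$ is

$$T(y,z)=2h(yz)-3y(hz)+2(hy)z.$$

Since $T$ is symmetric, $y(hz)=(hy)z$. Therefore $T(y,z)=2h(yz)-(hy)z$.

*The pair $X(f,y)$, $X(1,z)$.* Here $w_{-4}=\frac32f\,yz$, and

$$30w_{-1}=f\big[\tfrac32T(y,z)+\tfrac92h(yz)-6(hy)z\big]=\tfrac{15}2f\,[h(yz)-(hy)z].$$

The condition at $j=2$ is $\dot w_{-1}=0$. As $f$ is arbitrary,

$$T(y,z)=h(yz)=(hy)z\qquad(y,z\in A_1). \tag{20}$$

*The pair $X(1,y)$, $X''(f,\xi)$.* Put $C=h(y\xi)-y(h\xi)$. Using (10) and (19), we find $w_{-3}=2f\,y\xi$ and $w_0=\frac16(fC-\dot f\,y\xi)$. The coefficient of $\dot f$ in the condition at $j=3$ is

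$$\tfrac16\big[C-T(y,\xi)+h(y\xi)-y(h\xi)+(hy)\xi\big]=\tfrac12C.$$

Hence $C=0$, and

$$T(y,\xi)=2y(h\xi)=2h(y\xi)=(hy)\xi. \tag{21}$$

Define $\kappa(t):V\to V$ to be $L_h$ on $A_1$ and $2L_h$ on $A_{1/2}$. The space $A_1A_0$ is zero for all $t$, so $T(A_1,A_0)=0$. Together with (19)–(21), this gives

$$T(y,z)=(\kappa y)z\qquad(y\in V,\ z\in A). \tag{22}$$

The operator $\kappa$ commutes with $y\mapsto[zy]_V$ for every $z$. For $z\in A_1$ this is (20) and (21), and for $z\in A_0$ it is (10). For $z\in A_{1/2}$ it follows from (21), (11) and the symmetry $(h\xi)\eta=\xi(h\eta)$ of $T$.

It remains to integrate (22). On $A_1$ we have $\dot\kappa y=\dot hy+T(h,y)=2h(hy)$. On $A_{1/2}$ we have $\dot\kappa\xi=4h^2\xi=8h(h\xi)$. In both cases $\dot\kappa=2\kappa^2$. With $\Gamma=\kappa(t_0)$ we get $\kappa=\dot\gamma\gamma^{-1}$, and (22) integrates to (13). This proves (ii).

By (13), the ideal generated by $e(t)$ does not depend on $t$. So Sec. 2.1 proves (i).

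### 2.3. Cylindrical Jordan KdV Systems

Let $R=\mathbb C[\Gamma]$ be a finite-dimensional commutative algebra, and let $F$ be a finite-dimensional Jordan algebra over $R$. We call

$$u_t=u_{xxx}-6\gamma(t)(u^2)_x,\qquad u\in F, \tag{23}$$

with $\gamma$ as in (13), a *cylindrical* system. In this subsection, products are the constant products of $F$. We show that (23) passes the test and that its expansions converge. Property (P1) holds because $F$ is Jordan.

The method is to remove the pole by a Darboux transformation, as is done for Schrödinger operators in Refs. 14 and 15. We use the following standard facts$^{16}$ about a unital Jordan algebra over a ring containing $\frac12$, where $U_y=2L_y^2-L_{y^2}$.

* One has $U_{U_gy}=U_gU_yU_g$.
* An element $y$ is invertible exactly when $U_y$ is, and then $y^{-1}=U_y^{-1}y$, $U_{y^{-1}}=U_y^{-1}$ and $U_{y^{-1}}y^2=1$.
* For invertible $g$ and $y$, one has $y^{-1}=U_g(U_gy)^{-1}$.
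* Every derivation $D$ satisfies $D(y^{-1})=-U_{y^{-1}}Dy$.

Let $u$ be a solution (3) of (23). Adjoin a unit, $\hat F=R\oplus F$, and put

$$q=2\gamma u+\tfrac16\kappa x,\qquad \kappa=\dot\gamma\gamma^{-1}.$$

A shift of this kind appears in Ref. 9. Since $\dot\kappa=2\kappa^2$, we get

$$q_t=q_{xxx}-6qq_x+\kappa(xq_x+2q). \tag{24}$$

The leading term of $q^{(0)}$ is $2E\phi^{-2}$, where $E=\gamma e$ is an idempotent of $\hat F$. Denote its eigenspaces by $\hat F_\lambda$.

We use the Miura map, whose associative form may be found in Ref. 17:

$$q=Y_x+Y^2,\qquad \Delta(Y)=Y_t-Y_{xxx}+6Y^2Y_x-\kappa(xY)_x. \tag{25}$$

Expanding, and using the Jordan identity $Y(Y^2Y_x)=Y^2(YY_x)$, one obtains

$$(\partial_x+2L_Y)\Delta=q_t-q_{xxx}+6qq_x-\kappa(xq_x+2q). \tag{26}$$

We solve the Riccati equation in (25) by a series in $\varepsilon$, $\phi$ and $\ell$, with $Y^{(0)}=-E\phi^{-1}+\cdots$. The recursion operator is $j+\partial_\ell-2L_E$, which is surjective on polynomials in $\ell$. At each order in $\varepsilon$, the free data are the $\hat F_\lambda$ components $c_\lambda(t)$ of the coefficients of $\phi^{2\lambda}\ell^0$, for $\lambda=0,\frac12,1$.

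Suppose that $\Delta$ vanishes at all lower orders in $\varepsilon$. By (26), it then solves the homogeneous linearized Riccati equation at the current order. So it vanishes as soon as its own three free components do. The coefficients of $Y$ involve no derivatives of the current $c_\lambda$. These three conditions are therefore a holomorphic system of first-order ordinary differential equations, solved for the derivatives of the $c_\lambda$.

We can thus arrange that $\Delta=0$, with arbitrary initial values of the $c_\lambda$. At order $\varepsilon^0$ we choose $c_0(t_0)=1-E(t_0)$.

Since $\Delta$ is odd in $Y$, the series $\tilde q=-Y_x+Y^2$ also solves (24). The double pole of $\tilde q^{(0)}$ cancels. By (R3), every $\tilde q^{(\alpha)}$ is a convergent power series.

We now recover $Y$ from $Y_x=Y^2-\tilde q$. At order $\phi^{-1}$, this equation shows that the coefficient $p(\ell)$ of $\phi^0$ in $Y^{(0)}$ satisfies $(\partial_\ell+2L_E)p=0$. Hence $p=c_0\in\hat F_0$.

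Put $g=\phi^{1/2}E+1-E$. The operator $U_g$ multiplies $\hat F_\lambda$ by $\phi^\lambda$, so

$$U_gY^{(0)}=-E+c_0+O(\phi).$$

At $t_0$ the leading term is $1-2E$, which is invertible because its square is $1$. It follows that $\det U_{Y^{(0)}}$ is a power of $\phi$ times a series with invertible constant term. Thus $Y$ is invertible. For $Z=Y^{-1}$, the series $Z^{(0)}=U_g(U_gY^{(0)})^{-1}$ has no negative powers of $\phi$. Moreover,

$$Z_x=-U_ZY_x=-1+U_Z\tilde q. \tag{27}$$

This is an ordinary differential equation in $\phi$ with holomorphic coefficients. The lowest-term argument of (R3), with $j+\partial_\ell$ in place of the cubic operator, shows that each $Z^{(\alpha)}$ is a power series without $\ell$. Each one converges by Cauchy's theorem.

Therefore $Y=U_Z^{-1}Z$ has convergent Laurent coefficients at every order in $\varepsilon$. The same is then true of $q$ and of $u$.

### 2.4. The General Case

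We now assume (i) and (ii) for a branch $e$. The algebra $A$ need not be Jordan, and $\Gamma$ need not extend to $A_0$. We show that (2) is nevertheless a linear image of a system to which Sec. 2.3 and (R3) apply. Unmarked products and the spaces $A_\lambda$ refer to $t_0$ and $e_0$.

The operator $\Gamma$ commutes with $L_{e_0}$, so it preserves $A_1$ and $A_{1/2}$. The symmetry of (13) gives $(\Gamma y)z=y(\Gamma z)$ on $V$. By (13), $\gamma^{-1}e_0\in I$ is an idempotent of $S_t$ with multiplication operator $L_{e_0}$. Hence (9)–(12) hold for every $S_t$, with the same spaces $A_\lambda$.

Put $R=\mathbb C[\Gamma]$ and $\rho(n)=2L_n|_{A_{1/2}}$. Let $B$ be the $R$-span of $\rho(A_0)$ in ${\rm End}(A_{1/2})$. By (10), $B$ is a Jordan algebra under $p\circ p'=\frac12(pp'+p'p)$, and $\rho(nn')=\rho(n)\circ\rho(n')$.

Let $W$ be the span of the linear maps

$$\langle\xi,\eta\rangle:R\to A_0,\qquad r\mapsto[(r\xi)\eta]_0.$$

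It is an $R$-module under $(rf)(r')=f(rr')$, and the bracket is symmetric and $R$-bilinear. We let $B$ act on $W$ by

$$p*\langle\xi,\eta\rangle=\tfrac12\big(\langle p\xi,\eta\rangle+\langle\xi,p\eta\rangle\big).$$

This action is well defined, because (11) gives $(\rho(n)*f)(r)=n\,f(r)$.

The map $\beta:W\to B$, $\beta(f)=\rho(f(1))$, is $R$-linear. To see this, consider

$$\Theta(\xi,\eta,\zeta)=[(\Gamma\xi)\eta]_0\,\zeta-\Gamma([\xi\eta]_0\,\zeta),$$

which is symmetric in $\xi,\eta$. The right side of (12) is $R$-trilinear. Replacing $\xi$ by $\Gamma\xi$ in (12) therefore gives $\Theta(\xi,\eta,\zeta)+\Theta(\xi,\zeta,\eta)=0$. A trilinear map that is symmetric in its first two arguments and skew in its last two is zero. So $\Theta=0$, as required.

Put $\tilde I=V\oplus W$ and $F=B\oplus\tilde I$. For $p,p'\in B$, $y,z\in V$, $f\in W$ and $i\in\tilde I$, complete the definition of $*$ by

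$$p*p'=p\circ p',\qquad p*y=\tfrac12p[y]_{1/2},\qquad y*z=[yz]_V+\langle[y]_{1/2},[z]_{1/2}\rangle,\qquad f*i=\beta(f)*i.$$

This product is $R$-bilinear. It is commutative on $W$ because $\beta$ is $R$-linear: we have $(f*f')(r)=f(1)f'(r)$, and also $(f*f')(r)=(\beta(rf)*f')(1)=f(r)f'(1)$.

Finally, give $G=A_0\oplus\tilde I$ the time-dependent product

$$n\cdot n'=S_t(n,n'),\qquad n\cdot i=\gamma\,\rho(n)*i,\qquad i\cdot i'=\gamma\,i*i'.$$

Define maps $\sigma:G\to F$ and $\pi:G\to A$ by

$$\sigma(n+i)=\rho(n)+i,\qquad \pi(n+y+f)=n+y+f(1).$$

The map $\sigma$ is a homomorphism into $(F,\gamma*)$. Indeed, (10) for $S_t$ reads $\rho(S_t(n,n'))=\gamma\,\rho(n)\circ\rho(n')$.

The map $\pi$ is a homomorphism onto $(A,S_t)$, and $\pi(\tilde I)=I$. For products of $V$ with $V$ or $A_0$, this is (13). For $f=\langle\gamma\xi,\eta\rangle$ we have $f(1)=[S_t(\xi,\eta)]_0$, and (11) for $S_t$ gives

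$$S_t(n,f(1))=\big[(\gamma^2(n\xi))\eta+(\gamma^2\xi)(n\eta)\big]_0=\pi(n\cdot f).$$

Such elements $f$ span $W$. The remaining products follow from $f\cdot i=f(1)\cdot i$.

We claim that $F$ is a Jordan algebra. The subalgebra $B$ is Jordan, so consider a value $k\in\tilde I$ of $J$ with one argument $i\in\tilde I$. By $R$-linearity we may take the other arguments in $\sigma(G)$. For $r\in R$, the element $rk$ is the value of $J$ with $ri$ in place of $i$. It can be computed in $G$ at $t=t_0$, and then (i) gives $\pi(rk)=0$. As this holds for all $r\in R$, we have $k=0$.

It remains to lift the branch and its expansions to $G$. The image of $e(t)$ in $A/I$ is an idempotent germ that vanishes at $t_0$, so it is zero. Choose a holomorphic lift $\hat e\in\tilde I$ of $e$. The kernel of $\pi|_{\tilde I}$ annihilates $\tilde I$. Hence $\tilde e=\hat e\cdot\hat e$ is an idempotent that lifts $e$.

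The operator $L_{\tilde e}$ maps $G$ into the Jordan algebra $\tilde I$. Its eigenvalues, and therefore those of $L_e$, lie in $\{0,\frac12,1\}$. This gives (P1).

By the argument of (R1), $P(j+\partial_\ell)$ is surjective on polynomials with values in $\ker\pi$. So any solution (3) lifts, term by term, to a solution $\tilde u$ over $G$ with leading coefficient $\tilde e$.

The $A_0$ component of $\tilde u$ solves a closed system (2) and has no double pole at order $\varepsilon^0$. By (R3), it consists of convergent power series. The series $\sigma(\tilde u)$ solves (23), so by Sec. 2.3 it consists of convergent Laurent series. These two components determine $\tilde u$ linearly, and $u=\pi(\tilde u)$. This proves (P2) and convergence, and completes the proof of the Theorem.

### 2.5. Some Subclasses

*Algebras with a unit.* Suppose that $S_{t_0}$ has a unit. By the implicit function theorem the unit lies on a branch, and for that branch $V=I=A$. The Theorem and Sec. 2.3 show that (2) passes the test near $t_0$ if and only if

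$$S_t=[1-2(t-t_0)\Gamma]^{-1/2}\,S, \tag{28}$$

where $S$ is a Jordan product and $\Gamma$ commutes with all its multiplications. In particular, an autonomous system over a unital algebra passes exactly when the algebra is Jordan.

*Simple algebras.* Suppose that $S_{t_0}$ is simple and has a branch. Then $I=A$, so (i) makes $A$ a simple Jordan algebra. Such an algebra has a unit, and its centroid is $\mathbb C$. The systems that pass are therefore exactly those with $S_t=(c_1t+c_2)^{-1/2}S$ and $S$ Jordan. These are Svinolupov's systems and, after a shift of $t$, the systems of Ref. 9.

*The two-component system (1).* For $a\not\equiv0$, the multiplication is

$$e_1^2=-\tfrac1{12}a\,e_1,\qquad e_1e_2=-\tfrac1{12}b\,e_2,\qquad e_2^2=0.$$

The branch $e=-12e_1/a$ has eigenvalues $1$ and $b/a$. Hence $b/a\in\{0,\frac12,1\}$, and (13) gives $a=(c_1t+c_2)^{-1/2}$. Conversely, these three algebras are Jordan, so Sec. 2.3 applies. The list $m=0,2,3$ of Ref. 4 is therefore complete. For every $m\ge4$, the failure is the obstruction (5), which occurs within the generic branch studied there.

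*Operator-valued time dependence.* The operator $\Gamma$ need not be a scalar. For the dual numbers with $\Gamma=\delta$ and $t_0=0$, we have $\gamma=1+\delta t$. This gives the passing system

$$u_t=u_{xxx}+uu_x,\qquad v_t=v_{xxx}+(uv)_x+t\,uu_x. \tag{29}$$

*A system not of the form (28).* Let $a_i=(c_it+d_i)^{-1/2}$ for $i=1,2$, and consider

$$u_{i,t}=u_{i,xxx}+2a_iu_iu_{i,x},\qquad v_{i,t}=v_{i,xxx}+a_i(u_iv_i)_x,\qquad w_t=w_{xxx}+(a_1v_1^2+a_2v_2^2)_x. \tag{30}$$

Take two cylindrical systems over the Jordan algebra spanned by the matrices $E_{11}$, $E_{12}+E_{31}$ and $E_{32}$. System (30) is the quotient of their direct sum obtained by identifying the two copies of $E_{32}$. The kernel annihilates the algebra, so branches and solutions lift as in Sec. 2.4, and (30) passes the test.

If $a_1/a_2$ is not constant, the multiplication in (30) is not of the form $\gamma(t)S$ for any operator $\gamma(t)$ on $A$. Thus the map $\Gamma$ in condition (ii) cannot in general be extended from $V$ to the whole algebra.
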